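# Large-degeneracy expansion of the Anderson model: Convergence at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the expansion of the infinite-$U$ Anderson impurity model in the inverse degeneracy $1/N$ converges, with a radius independent of temperature, once a single vertex-free term is split off from the partition function. The result covers the free energy, the valence, the susceptibility, the threshold behaviour of the empty-state propagator and the local one-particle propagator, for any metallic band that is analytic at the Fermi level. The post-NCA theory, which is complete to order $1/N^2$, is thereby superseded at large $N$ by approximations of arbitrary order with geometrically decreasing errors. These errors stay small on all energy scales near the Fermi level as $T\to0$.

For four decades the inverse degeneracy $1/N$ has served to organize the perturbation theory of the Anderson model with respect to the hybridization [1]. The non-crossing approximation (NCA) is complete to first order in this parameter. It has incorrect threshold exponents and develops a spurious spike at the Fermi level as $T\to0$ [2]. Anders and Grewe [3] included all contributions of order $1/N^2$, and their numerical solution reduced the violation of the Friedel sum rule from 20% to 3–6%. Later resummations [4] and high-order numerical evaluations [5] go further, but without error bounds. The Bethe ansatz [6] gives the thermodynamics for a wide band, but not the propagators. Recent algorithms with guaranteed accuracy [7] concern a fixed number of local orbitals.

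Whether the $1/N$ expansion converges has, to our knowledge, remained open. There are two obstacles. First, the series at low and at high temperature start from different $N=\infty$ states, and the review [8] records that no systematic way of matching them was known. Second, band-electron lines decay only as $1/\tau$, so absolute estimates of diagrams diverge as $T\to0$.

We show that the first difficulty resides in one explicit term. To remove the second, we write the band-electron line as an exact superposition of Cauchy kernels, whose closed loops cancel down to an integrable $1/\tau^2$ interaction. Cauchy determinants for the long-time limit go back to Yuval and Anderson and to Haldane [9]. The closest rigorous work is Abdesselam's cluster expansion for the ground-state energy of the spin-boson model [10].

We consider

$$H=\sum_{km}e_k c^\dagger_{km}c_{km}+\epsilon_f\sum_{m=1}^N|m\rangle\langle m|+V\sum_{km}\big(f_m^\dagger c_{km}+{\rm h.c.}\big),\qquad f_m^\dagger=|m\rangle\langle0| ,$$

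in the thermodynamic limit of the band, whose density of states is $\rho$. We put $g=1/N$ and keep $w(e)=NV^2\rho(e)$ fixed. We assume that $w\ge0$ is integrable, analytic near $e=0$, and that $w(0)>0$. Flat bands with sharp or smooth edges and semi-elliptic bands are included.

Let $Z_f$ be the partition function divided by that of the band, $n_f$ the valence, and $G(\tau)=\langle f_m(\tau)f_m^\dagger\rangle$ for $0<\tau<\beta$. The susceptibility $\chi$ refers to local moments $\mu_m$ with mean zero and mean square $\mu^2$. The empty-state propagator at $T=0$ is $P_0(t)=\langle\Omega|e^{-t(H-E_\Omega)}|\Omega\rangle$, where $\Omega$ is the Fermi sea with empty local state and $E_\Omega$ is its band energy. For complex $y$ we write $|y|_\beta={\rm dist}(y,\beta\mathbb Z)$.

**Theorem.** *There are constants $N_0$ and $C$, depending only on $w$ and $\epsilon_f$, with the following properties. For every $\beta$ there are functions $F,\hat n,\hat\chi,\hat G(\tau)$ of $g$, analytic in the disc $|g|<1/N_0$, with*

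$$|F|+|\hat n|+|\hat\chi|\le C,\qquad |\hat G(\tau)|\le\frac{C}{1+|\tau|_\beta}. \tag{1}$$

*For every integer $N>N_0$, with $\theta=Ne^{-\beta\epsilon_f}/Z_f$,*

$$Z_f=Ne^{-\beta\epsilon_f}+e^{-\beta F},\quad n_f=\theta+(1-\theta)\hat n,\quad \frac{\chi}{\mu^2}=\beta\theta+(1-\theta)\hat\chi,\quad G=(1-\theta)\hat G. \tag{2}$$

*Furthermore*

$$P_0(t)=e^{-Et}(2+t)^{-\alpha(t)}, \tag{3}$$

*where $E$ and $\alpha(t)$ are analytic in the same disc and bounded by $C$ for all $t>0$. At fixed $w$, one can take $N_0\to0$ as $\epsilon_f\to+\infty$.*

The points $1/N$ accumulate at $g=0$, so these functions are unique. In the proof, $C$ denotes constants independent of $\beta$, $\tau$, $t$ and $g$.

We begin with the diagrams. The band-electron line is $gK$, where

$$K(s)=\int de\,w(e)\,\frac{e^{es}}{1+e^{\beta e}}\qquad(0<s<\beta)$$

is continued antiperiodically. A term of the hybridization series is a family of disjoint segments $[a_j,b_j]$ of lengths $l_j$ on the time circle, during which the level is occupied. By Wick's theorem the segments with a given $m$ contribute $\det[gK(b_j-a_k)]$ [11]. We split each determinant into cycles and call the set of segments in a cycle a *block*. The sum over $m$ gives a factor $N$ per block, so

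$$Z':=Z_f-Ne^{-\beta\epsilon_f}=\sum_{n\ge0}\int e^{-\epsilon_f\sum_jl_j}\sum_{\rm partitions}\ \prod_Bg^{|B|-1}d(B), \tag{4}$$

$$d(B)=(-1)^{|B|-1}\sum_{\pi\ {\rm cyclic}}\ \prod_{j\in B}K(b_j-a_{\pi(j)}).$$

The subtracted term is the diagram in which the level is occupied at all times. We define $e^{-\beta F}=Z'$, and $\hat n,\hat\chi,\hat G$ as the corresponding series divided by $Z'$. Then (2) holds.

For $|g|\le1$ the $n$-th term of (4) is at most $C^nn!\,\beta^{2n}/(2n)!$. The series for the other numerators converge in the same way. Since $Z'\ge1$ at $g=0$ and $Z'=1+O(\beta^2)$, the bounds (1) follow for $\beta$ below any fixed $\beta_0$. From now on $\beta\ge\beta_0\ge4\pi$, with $\beta_0$ large.

Next we sum the $N=\infty$ diagrams. Let $K_\infty$ be the line at $T=0$:

$$K_\infty(s)=\int_{-\infty}^0w\,e^{es}de\quad(s>0),\qquad K_\infty(s)=-\int_0^\infty w\,e^{es}de\quad(s<0).$$

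Isolated segments of weight $K_\infty(l)$ generate the propagator $p(s)$ of a level at zero energy coupled to the continuum $\epsilon_f-e$, $e<0$. Because $w(0)>0$, this problem has one bound state $E_0=\epsilon_f-T_A$ with $T_A>0$. Its energy and weight are given by

$$E_0=-\int_{-\infty}^0\frac{w\,de}{T_A-e},\qquad \frac1{p_0}=1+\int_{-\infty}^0\frac{w\,de}{(T_A-e)^2}.$$

The remaining spectrum lies in $[\epsilon_f,\infty)$. Hence

$$p(s)=p_0e^{-E_0s}\big(1+r(s)\big),\qquad 0\le r(s)\le p_0^{-1}e^{-T_As}.$$

After this summation the remaining blocks have the weights

$$W(B)=\prod_{j\in B}p_0e^{-T_Al_j}\times\begin{cases}g^{|B|-1}d(B),&|B|\ge2,\\ K(l)-K_\infty(l),&|B|=1,\end{cases}$$

and $Z'=e^{-\beta E_0}\,\Xi[W]$ with

$$\Xi[W]=1+\epsilon_\beta+\sum_{\rm families}\ \prod_BW(B)\prod_{\rm gaps}\big(1+r(s)\big). \tag{5}$$

The sum, which includes the time integrations, runs over nonempty families of disjoint blocks. The gaps lie between consecutive segments. The term without blocks is

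$$1+\epsilon_\beta=e^{\beta E_0}\Big[p(\beta)+\int_0^\beta l\,e^{-\epsilon_fl}K_\infty(l)\,p(\beta-l)\,dl\Big],$$

and the formula for $p_0$ gives $\epsilon_\beta=O(\beta^2e^{-\beta T_A})$. We also note that $|K(l)-K_\infty(l)|\le\int w\,e^{-|e|(\beta-l)}de\le C/(1+\beta-l)$.

The cancellations inside a block are exposed by the following representation. Put $\sigma(y)=(\beta/\pi)\sin(\pi y/\beta)$, with $\sigma(y)=y$ at $T=0$.

**Lemma 1.** *There is a complex measure $\nu$ on the four rays $\arg c=\pm\pi/4,\pm3\pi/4$, independent of $\beta$ and with density bounded by $Ce^{-\kappa|c|}$ for some $\kappa>0$, such that*

$$K(s)=\int\frac{\nu(dc)}{\sigma(s-c)}\qquad(s\in\mathbb R\setminus\beta\mathbb Z).$$

*Proof.* Let $w$ be analytic on $|e|\le\eta$. The rays bound four sectors. In each we define a function $\int_{e_*}^0w(e)e^{ey}de$ of $y$, with $e_*=-\infty,\ i\eta,\ +\infty,\ -i\eta$ in the right, upper, left and lower sector respectively. These functions are analytic and $O(1/(1+|y|))$, and they equal $K_\infty$ on the real axis.

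The jump across a ray is an integral of $w(e)e^{ey}$ along a real half-line $|e|\ge\eta$ and a chord from $\pm\eta$ to $\pm i\eta$. On this path ${\rm Re}(ey)\le-\eta|y|/\sqrt2$. Adding Cauchy's formulas for the four sectors gives the claim at $T=0$, with $\kappa=\eta/\sqrt2$.

For finite $\beta$, use $K(s)=\sum_n(-1)^nK_\infty(s+n\beta)$ and $1/\sigma(y)=\sum_n(-1)^n/(y+n\beta)$. The partial sums of the latter series are bounded by $C/|y|_\beta$, so sum and integral may be exchanged. ∎

We choose the unit of energy so that $T_A\ge10$ and $\kappa\ge10$. For complex $y$, real $s$ and $c$ on the rays, we shall use

$$\tfrac2\pi|y|_\beta\le|\sigma(y)|\le|y|_\beta\,e^{|{\rm Im}\,y|/4},\qquad\Big|\frac{\sigma'(y)}{\sigma(y)}\Big|\le\frac C{|y|_\beta}+\frac C\beta,\qquad |s-c|_\beta\ge\frac{|s|_\beta+|c|}4. \tag{6}$$

By Lemma 1, $d(B)=\int\prod_j\nu(dc_j)\,d_Q(B)$. Here $d_Q$ is the same cyclic sum for the matrix $Q_{jk}=1/\sigma(z_j-\zeta_k)$, with *rows* $z_j=b_j-c_j$ and *columns* $\zeta_k=a_k$. For arbitrary rows and columns, Cauchy's determinant formula reads

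$$\det Q=\prod_jQ_{jj}\prod_{j<k}(1+f_{jk}),$$

$$f_{jk}=-\frac{Q_{jk}Q_{kj}}{Q_{jj}Q_{kk}},\qquad 1+f_{jk}=\frac{\sigma(z_j-z_k)\,\sigma(\zeta_k-\zeta_j)}{\sigma(z_j-\zeta_k)\,\sigma(z_k-\zeta_j)}. \tag{7}$$

Comparing connected parts shows that $d_Q$ equals $\prod_jQ_{jj}$ times the sum of $\prod f_{jk}$ over connected graphs on $B$.

We apply the tree-graph bound of Procacci and Yuhjtman in Ueltschi's complex form [12]. It states the following. If $\prod_{j<k\in I}|1+f_{jk}|\le\prod_{j\in I}\Lambda_j$ for all subsets $I$, with $\Lambda_j\ge1$, then the sum over connected graphs is bounded in modulus by $\prod_j\Lambda_j\sum_{\mathcal T}\prod_{jk\in\mathcal T}\min(2,|f_{jk}|)$, where $\mathcal T$ runs over spanning trees. By (7) and Hadamard's inequality the hypothesis holds with $\Lambda_j=H_j/|Q_{jj}|$, where $H_j^2=\sum_k|Q_{jk}|^2$. Thus

$$|d_Q|\le\prod_jH_j\sum_{\mathcal T}\prod_{jk\in\mathcal T}\min(2,|f_{jk}|). \tag{8}$$

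We call a segment together with its row and column a *dipole*. For the one-particle propagator we need two special dipoles besides the ordinary ones. With $u=i$ and $v=\tau-i$, the three kinds are:

| dipole | segment | row | column | anchor |
|---|---|---|---|---|
| ordinary | $[a,b]$ | $b-c$ | $a$ | $a$ |
| I | $[0,b]$ | $b-c$ | $u$ | $0$ |
| II | $[a,\tau]$ | $v$ | $a$ | $\tau$ |

Put $L=\lceil1+l+|c|\rceil$ and $q=1+1/|b-c-v|_\beta$, with $c=0$ and $q=1$ for dipole II. The row and the column lie within distance $L$ of the anchor.

**Lemma 2.** *Consider a block of $n$ ordinary dipoles and any of the special ones, with disjoint segments. If no special dipole is present, restrict $a_1$ to an interval of length 2. Then*

$$\int|d_Q|\prod_jq_j\,e^{8L_j-T_Al_j}\le C^{n+1}n!,$$

*where the integral runs over all free end points and over $\prod|\nu|(dc_j)$. For ordinary dipoles the bound also holds at $T=0$.*

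*Proof.* We first bound the factors $H_j$ in (8). The row $v$ has $H\le C\sqrt{n+2}$. For a row $z_j=b_j-c_j$, let $\delta_j$ be the distance from $b_j$ to the nearest starting point of a segment of the block. By (6),

$$H_j\le CD_j^{1/2}\Big(1+\frac1{\delta_j+|c_j|}\Big)\Big(1+\frac1{|z_j-u|_\beta}\Big),\qquad D_j=1+\sum_k\frac1{(1+|b_j-a_k|_\beta)^2}.$$

Let $\lambda_j=\min(1,l_j)$. The arcs $[b_j-\lambda_j,b_j]$ are disjoint, so $\sum_j\lambda_jD_j\le C(n+2)$. The inequality of arithmetic and geometric means then gives $\prod_jD_j\le C^{n+2}\prod_j\lambda_j^{-1}$.

Now fix all starting points and all integers $L_j$. We integrate over $c_j$, and over $b_j$ up to the next starting point. The singular factors are

$$\lambda_j^{-1/2}\Big(1+\frac1{\delta_j+|c_j|}\Big)\Big(1+\frac1{|z_j-u|_\beta}\Big)\Big(1+\frac1{|z_j-v|_\beta}\Big).$$

For $|{\rm Im}\,c_j|\le\frac12$ the last two factors are bounded. We use $1/(\delta+|c|)\le\delta^{-1/4}|c|^{-3/4}$, and $\lambda^{-1/2}\delta^{-1/4}$ is uniformly locally integrable in $b_j$.

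For $|{\rm Im}\,c_j|>\frac12$ the first bracket is bounded, and at most one of the last two is singular at a time. The $c_j$-integral leaves logarithmic singularities in $b_j$, which are integrable against $\lambda_j^{-1/2}$.

The exponential factors, including that of $\nu$, are at most $Ce^{-2L_j}$. So each dipole contributes at most $Ce^{-L_j}$, uniformly in the starting points. The remaining integration over the start of dipole II is over an interval of length at most 1.

If two anchors are at distance $d\ge2(L_j+L_k)$, then (6) and (7) give $|f_{jk}|\le CL_jL_k/d^2$. Integrating a tree edge over one of its anchors therefore gives at most $CL_jL_k$. If both special dipoles are present, we first bound one edge of the path between them by 2. A vertex of degree $d_j$ then yields $\sum_LL^{d_j}e^{-L}\le C^{d_j+1}d_j!$.

Finally, there are $(k-2)!/\prod_j(d_j-1)!$ trees on $k\ge2$ vertices with given degrees. Hence $\sum_{\mathcal T}\prod_jd_j!\le C^kk!$, and $k\le n+2$. ∎

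We turn to the interaction between blocks. Divide the circle into equal cells $x$ of length between 1 and 2. For a set $S$ of segments put $M(S)=\prod_{j\in S}Ae^{4l_j}$, with $A=2e^5/p_0$. For arbitrary block weights define

$$\|W\|_x=\int dB\,|W(B)|\,M(B)\,\#\{j\in B:a_j\in x\},\qquad\|W\|=\sup_x\|W\|_x,\qquad\|W\|_1=\sum_x\|W\|_x ,$$

where $\int dB=\sum_n\frac1{n!}\int\prod_j da_j\,dl_j$. For the weights in (5), Lemma 2 and the bound on $K-K_\infty$ give

$$\|W\|\le C(|g|+1/\beta)\qquad\text{for small }|g|. \tag{9}$$

For nonempty $S$, let $\Xi[W|S]$ be the sum in (5) with the segments of $S$ inserted at unit weight. The empty family is now allowed, and the gaps are counted with $S$ included. Put $R_W(S)=\Xi[W|S]/\Xi[W]$.

**Lemma 3.** *There are $\varepsilon>0$ and $\beta_0$ such that, for $\beta\ge\beta_0$ and complex weights in the ball $\|W\|<\varepsilon$,*

$$\Xi[W]\ne0,\qquad|R_W(S)|\le M(S),\qquad|\log\Xi[W']-\log\Xi[W]|\le\|W'-W\|_1 . \tag{10}$$

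*The same holds on the infinite time axis for weights of bounded support, with $\epsilon_\beta=0$.*

*Proof.* Expand $\prod(1+r)$, and call a gap that carries $r$ a bond. Link two segments if they belong to one block, are joined by a bond, or meet a common cell. Different connected components occupy disjoint sets $X$ of cells, and the weights factorize. Thus $\Xi$ is the partition function of a gas of disjoint sets with activities $\omega(X)$. We add $\epsilon_\beta$ to the activity of the whole circle. Likewise $\Xi[W|S]=\sum_X\omega_S(X)\,\Xi_{X^c}$, where $\omega_S$ collects everything connected to $S$ and $\Xi_{X^c}$ is the gas outside $X$.

We claim that

$$\sum_X|\omega_S(X)|\,e^{2|X|}\le M(S). \tag{11}$$

Indeed, $|X|\le\sum_j(l_j+2)+\sum_{\rm bonds}s$ and $r(s)e^{2s}\le p_0^{-1}e^{-s}$. For $n$ segments there are at most $2^n$ sets of bonds. We may therefore give each segment the factor $(A/e)e^{2l_j}$ and sum over forests of blocks rooted in $S$. An edge of such a forest joins a segment $j$ of the parent to a segment $k$ of the child and has weight $e^{2-{\rm dist}(j,k)}$.

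By induction on the depth, the forests hanging from a segment $j$ sum to at most $e^{1+l_j}$. One further generation gives at most

$$\exp\int dB\,|W(B)|\,M(B)\sum_{k\in B}e^{2-{\rm dist}(j,a_k)}\le e^{C(1+l_j)\|W\|},$$

which closes the induction for small $\varepsilon$. This proves (11).

A component that covers $x$ contains a segment starting within distance $2|X|$ of $x$. Taking the block of this segment as $S$ in (11), we obtain

$$\sum_{X\ni x}|\omega(X)|\,e^{|X|}\le C\|W\|+e^\beta|\epsilon_\beta|\le1 .$$

Under this condition the Kotecký–Preiss theorem [13] states that $\Xi\ne0$ and $|\Xi_{X^c}/\Xi|\le e^{|X|}$. Together with (11) this bounds $R_W$. The last inequality in (10) follows from $\delta\log\Xi/\delta W(B)=R_W(B)$. ∎

The thermodynamic part of the theorem now follows. By (9) and (10), $F=E_0-\beta^{-1}\log\Xi[W]$ is analytic in a disc independent of $\beta$, and we can arrange that $|F-E_0|\le1$ there. Let $l(B)=\sum_{j\in B}l_j$. A magnetic field $h$ multiplies a block by $N^{-1}\sum_me^{h\mu_ml(B)}=1+\frac12h^2\mu^2l(B)^2+O(h^3)$. Differentiating (4) with respect to $\epsilon_f$ and $h$ gives

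$$\hat n=\frac1\beta\int dB\,W^\circ(B)\,l(B)\,R_W(B),\qquad\hat\chi=\frac1\beta\int dB\,W^\circ(B)\,l(B)^2\,R_W(B).$$

Here $W^\circ$ is $W$ with the full weight $K(l)$ for single segments. Both expressions are bounded by Lemmas 2 and 3.

For the threshold behaviour we work on the time axis at $T=0$. Let $W_I$ be the restriction of $W$ to blocks inside the interval $I$. Regarding points as segments of length zero,

$$P_0(t)=p_0e^{-E_0t}\,\Xi[W_{(0,t)}\,|\,\{0,t\}].$$

For a set $S$ of at most three points, $R_W(S)$ is analytic in $W$, bounded by $A^3$, and at least 1 at $W=0$. By Schwarz's lemma, $\log R_W(S)$ is analytic and bounded for small $g$. The sum $\Xi[W_{(0,t)}+W_{(t,2t)}\,|\,\{0,t,2t\}]$ factorizes at the middle point. Hence (10) gives

$$|\log P_0(2t)-2\log P_0(t)|\le C+\|W_{(0,2t)}-W_{(0,t)}-W_{(t,2t)}\|_1\le C\log(2+t).$$

To see the last step, note that a contributing block is of one of two types. Either it has a segment containing $t$, whose anchor is then within $L_j$ of $t$. Or each of its spanning trees has an edge passing over $t$, and integrating that edge over both anchors gives at most $C(L_jL_k)^2\log(2+t)$. The rest of the proof of Lemma 2 is unchanged.

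Summing over the scales $2^kt$ shows that $E=-\lim_k\log P_0(2^kt)/(2^kt)$ exists uniformly in $g$, and that $|\log P_0(t)+Et|\le C\log(2+t)$. At $g=1/N$ the limit is the threshold energy of the spectrum of $P_0$. It is therefore independent of $t$ at these points, and by analyticity in the whole disc. This proves (3).

The one-particle propagator needs one more cancellation. Its diagrams arise from (4) by removing a line $gK(\tau-0)$ of a given $m$. There are two cases. In the first, $[0,\tau]$ is a single segment. In the second, there are two segments $[0,b]$ and $[a,\tau]$. The determinant for $m$ then has an extra row $z=b-c$, an extra column $a$, and a minus sign.

In the second case we replace the extra row and column by the dipoles I and II. For any set $S$ of ordinary dipoles, (7) gives the identity

$$\det Q_{S\cup\{(z,a)\}}=J\,\det Q_{S\cup\{{\rm I},{\rm II}\}}\prod_{j\in S}h_j ,$$

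$$h_j=\frac{\sigma(z_j-u)\,\sigma(a_j-v)}{\sigma(a_j-u)\,\sigma(z_j-v)},\qquad J=\frac{\sigma(z-u)\,\sigma(v-a)\,\sigma(v-u)}{\sigma(z-v)\,\sigma(a-u)} .$$

By (6),

$$|J|\le\frac{C\,q_{\rm I}\,e^{L_{\rm I}+L_{\rm II}}}{1+|\tau|_\beta}. \tag{12}$$

We expand again in blocks. A block without special dipoles can carry any of the $N$ labels, and it receives the factor $\prod h_j$ for just one of them. Its weight becomes $W+U$, where

$$U(B)=g^{|B|}\prod_jp_0e^{-T_Al_j}\int\prod_j\nu(dc_j)\;d_Q(B)\Big(\prod_jh_j-1\Big). \tag{13}$$

Consequently

$$\hat G(\tau)=p_0e^{-T_A\tau}R_W([0,\tau])-g\,\frac{\Xi[W+U]}{\Xi[W]}\int J\,Y\,R_{W+U}(S). \tag{14}$$

The integral runs over the one or two blocks containing I and II, and $S$ is the set of their segments. The weight $Y$ consists of $d_Q$ for each of these blocks, $p_0e^{-T_Al_j}$ for each segment, and $gh_j$ for each ordinary dipole.

To estimate $h_j$, put

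$$\phi(a)=\frac{\sigma'}{\sigma}(a-u)-\frac{\sigma'}{\sigma}(a-v),\qquad\psi(a)=\frac1{1+|a|_\beta}+\frac1{1+|a-\tau|_\beta}.$$

Then $|\phi|\le C\psi$ and $|\phi'|\le C\psi^2$, and we have exactly

$$h_j-1=\sigma(z_j-a_j)\,\phi(a_j)\,\frac{\sigma(a_j-v)}{\sigma(z_j-v)} .$$

By the addition theorem and (6), the last ratio is $1+O(e^{L_j}q_j\psi(a_j))$. Let $\phi_x$ be the value of $\phi$ at the centre of the cell $x$, and let $x_j$ be the cell of $a_j$. It follows that

$$|h_j-1|\le Ce^{2L_j}q_j\psi(a_j),\qquad h_j-1=\sigma(z_j-a_j)\,\phi_{x_j}+O\big(e^{2L_j}q_j\psi(a_j)^2\big). \tag{15}$$

Lemma 2 now gives $\|U\|\le C|g|$. By (10), (12) and Lemma 2, the integral in (14) is at most $C/(1+|\tau|_\beta)$. The first term of (14) is at most $Ce^{-6\tau}$.

It remains to bound $\Xi[W+U]/\Xi[W]$. A direct use of (10) would lose a power of $\tau$, because $\int|\phi|$ grows logarithmically. For a vector $\xi=(\xi_x)$, let $U[\xi]$ be (13) with $\prod h_j-1$ replaced by $\sum_j\sigma(z_j-a_j)\xi_{x_j}$. We use (15), the inequality $2\psi(a_j)\psi(a_k)\le\psi(a_j)^2+\psi(a_k)^2$, and $\int\psi^2\le C$. Lemma 2 then gives $\|U-U[\phi]\|_1\le C|g|$. By (10) it suffices to bound $\Psi(\phi)-\Psi(0)$, where $\Psi(\xi)=\log\Xi[W+U[\xi]]$.

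Fix a constant $b_0\ge\sup|\phi|$. For small $g$, $\Psi$ is analytic on the polydisc $\|\xi\|_\infty<2b_0$, and (10) gives $|\partial_x\Psi|\le C$ there. Cauchy's estimate in an arbitrary direction of unit supremum norm then yields

$$\sum_y|\partial_x\partial_y\Psi|\le C\qquad\text{for }\|\xi\|_\infty\le b_0 .$$

The Hessian is symmetric, so it is bounded on $\ell^2$. By invariance under rotations of the time circle, $\partial_x\Psi(0)$ does not depend on $x$. Taylor's formula therefore gives

$$|\Psi(\phi)-\Psi(0)|\le C\Big|\sum_x\phi_x\Big|+C\sum_x|\phi_x|^2\le C .$$

The last step uses $\int_0^\beta\phi\,da=2\pi i$ and $\int|\phi'|\le C$. This completes the proof of (1).

Finally, let $\epsilon_f\to+\infty$ at fixed $w$. Then $T_A\to\infty$ and $p_0\to1$, so $A$, $\varepsilon$ and $\beta_0$ can be kept fixed. In Lemma 2 each ordinary segment gains the factor $e^{-(T_A-10)l}$. Its singularities in $l$ are uniformly locally integrable to a power greater than one. By Hölder's inequality its contribution therefore tends to zero. All smallness conditions above then hold on any prescribed disc in $g$. For $\beta\le\beta_0$, the $n$-th term of (4) is at most $(C\beta_0/\epsilon_f)^n$ on such a disc. Hence $N_0\to0$, and the theorem is proved. ∎

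The theorem supplies the matching of the low- and high-temperature expansions. Define the approximation of order $p$ by inserting the Taylor polynomials of degree $p$ of $F,\hat n,\hat\chi,\hat G$ into (2), leaving $\theta$ unexpanded.

**Corollary.** *For $N\ge\max(2,2N_0)$, every $p$ and every temperature, the errors of this approximation in the free energy, in $n_f$, in $\chi/\mu^2$ and in $(1+|\tau|_\beta)G(\tau)$ are at most*

$$C\,(\log N)^2\,(N_0/N)^{p+1}. \tag{16}$$

*For the Taylor polynomials of $E$ and $\alpha(t)$, the same bound holds without the logarithm, uniformly in $t$.*

*Proof.* Cauchy's estimate bounds each Taylor remainder by $2C(N_0/N)^{p+1}$. For $\beta\ge\beta_0$, the function $F$ and its Taylor polynomials lie within 2 of $E_0$, hence at least 8 below $\epsilon_f$. Thus $|\partial\theta/\partial F|=\beta\theta(1-\theta)\le\beta\min(1,Ne^{-8\beta})$. This is at most $C\log N$, and at most $C(\log N)^2$ after multiplication by $\beta$. For $\beta\le\beta_0$ both quantities are bounded. ∎

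Since the constants do not depend on $\beta$, Montel's theorem carries these bounds over to every limit $T\to0$.

The factor $1+|\tau|_\beta$ is what excludes an NCA-type pathology. In terms of the local spectrum $\rho_f$,

$$\bar\rho_f(T):=\frac\beta\pi\,G(\beta/2)=\int d\omega\,\frac{\beta\,\rho_f(\omega)}{2\pi\cosh(\beta\omega/2)}$$

is the average of $\rho_f$ over a window of width $T$ around the Fermi level. By (16), its error remains geometrically small however narrow the window becomes.

Fermi-liquid theory gives, for a wide flat band with $\Delta=\pi V^2\rho(0)$, the limits [14,15]

$$\bar\rho_f(T\to0)=\frac{\sin^2(\pi n_f/N)}{\pi\Delta},\qquad\alpha(t\to\infty)=\frac{n_f^2}N .$$

We do not rederive these relations. Whenever the two limits exist for all large $N$, Vitali's theorem shows that they are analytic in $1/N$ and that the approximation of order $p$ reproduces them through order $N^{-p}$.

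As a check, the term of (14) without ordinary dipoles gives $\bar\rho_f(0)=g\,p_0^2w(0)/T_A^2$ at first order. For a wide flat band $n_f=p_0w(0)/T_A$ at leading order, so this equals $\pi n_f^2/(N^2\Delta)$, as required. The NCA instead gives $\pi/((N+1)^2\Delta)$ and $\alpha=1/(N+1)$, whatever the valence [1,2].

In conclusion, the $1/N$ classification of diagrams behind the NCA and the post-NCA leads to a convergent theory at every temperature, once the term $Ne^{-\beta\epsilon_f}$ is kept apart. Two limitations remain. The constant $N_0$ depends on the band and on the level position and has not been optimized. The theorem covers $N=2$ for a sufficiently high level, but we have not shown that it does so in the Kondo regime studied numerically in [3]. Also, the bounds control imaginary-time propagators and the corresponding spectral averages, not the spectrum at individual real frequencies.
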